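\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Short proofs of Strichartz estimates in a physical vacuum]{Short proofs of the sharp Strichartz estimates and their counterexamples for irrotational compressible Euler backgrounds}
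\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the acoustic wave equation obtained by linearizing the irrotational compressible Euler equations in a physical vacuum. Avadanei recently found a regularity threshold below which Strichartz estimates for this equation fail on general backgrounds, and above which they hold on an isotropic spherical background. We give short proofs of both results. The counterexample is a single rescaled bump function. The positive estimate follows from the known Strichartz estimate on the sphere and a Pohozaev identity for the eigenfunctions, with no special functions, kernel bounds or dyadic decompositions. The same argument reaches the threshold itself whenever the spatial exponent lies strictly between $2$ and $\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

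A polytropic gas with density $\rho$ and velocity $v$, which fills a moving region $\Omega_t\subset\mathbb{R}^d$, $d\geq2$, with vacuum outside, obeys the equations
\[
\rho_t+\nabla\cdot(\rho v)=0,\qquad \rho\,(v_t+v\cdot\nabla v)+\nabla\rho^{\kappa+1}=0,\qquad \kappa>0.
\]
In a physical vacuum, the square of the sound speed is comparable to the distance to $\Gamma_t=\partial\Omega_t$. Sound waves therefore solve a wave equation which degenerates at the boundary. Avadanei \cite{Av2} determined how much regularity Strichartz estimates for this equation require, by proving a negative result on general backgrounds and a matching positive one on a spherical background. Our purpose is to give much shorter proofs of these results.

\subsection{The good variables and the acoustic equation}
Following Ifrim and Tataru \cite{IT}, let $r=\frac{\kappa+1}{\kappa}\rho^\kappa$ and $D_t=\partial_t+v\cdot\nabla$, so that
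\begin{equation}\label{euler}
D_tr+\kappa r\,\nabla\cdot v=0,\qquad D_tv+\nabla r=0.
\end{equation}
For irrotational flows, the linearized velocity potential $\psi$ satisfies (see \cite{Av1})
\begin{equation}\label{wave}
\big(D_t^2+\kappa(\nabla\cdot v)D_t-\kappa r\Delta-\nabla r\cdot\nabla\big)\psi=0,\qquad(\psi,D_t\psi)(0)=(\psi_0,\psi_1).
\end{equation}
Solutions of \eqref{wave} are understood in the finite energy sense, which is recalled in Section~\ref{s:prelim}.

\subsection{Function spaces and energies}
Throughout, $\alpha=\frac1\kappa-1>-1$. For a function $g$, a vector field $w$ and an integer $m\geq0$, the norms of \cite{IT} are
\[
\|(g,w)\|_{\cH}^2=\int r^{\alpha}\big(|g|^2+\kappa r|w|^2\big)\,dx,\qquad
\|(g,w)\|_{\cH^{2m}}^2=\sum_{j=0}^m\sum_{|\beta|\leq m+j}\|r^j\partial^\beta(g,w)\|_{\cH}^2.
\]
Complex interpolation defines $\cH^{2s}$ for real $s\geq0$. The scale invariant index is $2k_0=d+1+\frac1\kappa$. For $k>k_0$, the state space $\mathbf{H}^{2k}$ consists of the pairs $(r,v)\in\cH^{2k}$ such that $r$ is a Lipschitz defining function of a Lipschitz domain, comparable near the boundary to the distance to it.

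\subsection{Main results}
We call the spatial exponent $p$, since the letter $r$ is taken.

\begin{definition}
A pair $(q,p)\in[2,\infty]^2$ is \emph{wave-admissible} if $\frac1q\leq\frac{d-1}{2}\big(\frac12-\frac1p\big)$. For any pair, we set
\[
s_{q,p}=d\Big(\frac12-\frac1p\Big)-\frac1{2q}+\frac1{2\kappa}+1.
\]
\end{definition}

We begin with the counterexamples. A norm is taken to be infinite when the distribution does not belong to the corresponding space.

\begin{theorem}\label{t:counter}
Let $(r,v)\in C([0,1];\mathbf{H}^{2k})$, $k>k_0$, solve \eqref{euler}, with $\int_0^1\|\nabla v\|_{L^\infty}\,dt<\infty$. Let $q,p\in[2,\infty]$ and $0\leq s<s_{q,p}$. Then there are solutions $\psi^j$, $j\geq0$, of \eqref{wave} such that
\[
\|(\psi_1^j,\nabla\psi_0^j)\|_{\cH^{2s}}=1,\qquad
\|\nabla^2\psi^j\|_{L^q([0,1];L^p(\Omega_t))}\gtrsim2^{2j(s_{q,p}-s)}.
\]
In particular, $2^{-2j\varepsilon}\|\nabla^2\psi^j\|_{L^qL^p}\to\infty$ whenever $0<\varepsilon<s_{q,p}-s$.
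\end{theorem}

\begin{remark}
This contains Theorems 1.4 and 1.6 of \cite{Av2}. In the former the threshold is written as $\frac1{2q}+\gamma+\frac1{2\kappa}+1$, with $\frac1q+\frac dp=\frac d2-\gamma$. In the latter it is written as $2-\gamma$, with $\frac1{2q}+\frac dp=\frac d2+\frac1{2\kappa}+\gamma-1$. Both numbers equal $s_{q,p}$. The control parameter $B$, assumed there to be integrable, dominates $\|\nabla v\|_{L^\infty}$.
\end{remark}

The positive result concerns the isotropic affine solutions of Sideris \cite{Si1,Si2},
\begin{equation}\label{affine}
\Omega_t=a(t)\B,\qquad v=\frac{\dot a}{a}x,\qquad r=ca^{-d\kappa}\Big(1-\frac{|x|^2}{a^2}\Big),\qquad\ddot a=2ca^{-d\kappa-1},
\end{equation}
where $\B$ is the unit ball, $c>0$ and $a(0)=1$.

\begin{theorem}\label{t:main}
Let $(r,v)$ be given by \eqref{affine}, with $a>0$ on $[0,T_0]$, and let $(q,p)$ be wave-admissible. Assume that $s>s_{q,p}$, or that $s=s_{q,p}$ and $2<p<\infty$. Then the solutions of \eqref{wave} satisfy
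\[
\|\nabla^2\psi\|_{L^q([0,T_0];L^p(\Omega_t))}\lesssim\|(\psi_1,\nabla\psi_0)\|_{\cH^{2s}}.
\]
\end{theorem}

\begin{remark}
The case $s>s_{q,p}$, $(d,q,p)\neq(3,2,\infty)$ is Theorem 1.8 of \cite{Av2}. The other cases appear to be new, and require no extra work. For $d\geq3$, the two theorems place the threshold for the $L^2L^\infty$ bound at $2s=2k_0+\frac12$.
\end{remark}

\begin{remark}
As in the proof in \cite{Av2}, the constant depends on the exponents, the background and $T_0$. In general the dependence on $T_0$ cannot be removed. Indeed, the time derivative of the background velocity potential solves \eqref{wave} and has Hessian $\partial_t(\dot a/a)I$. Since $a$ grows linearly, the $L^p(\Omega_t)$ norm of this Hessian is comparable to $t^{\frac dp-2}$ for large $t$.
\end{remark}

\subsection{Historical comments}
Local well-posedness in a physical vacuum was proved in Lagrangian coordinates by Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM}, and in the above Eulerian spaces by Ifrim--Tataru \cite{IT}. Avadanei first found the threshold $s_{q,p}$ for the half-space model $r=x_d$, $v=0$ in \cite{Av1}, using gallery waves analogous to those of Ivanovici \cite{Iv}. In \cite{Av2} these waves are carried to general backgrounds by a regularization of $r$ and an error analysis. We keep from \cite{Av2} the scales, the Lagrangian form of the equation, and the idea of bounding the Hessian from below with a test function. We need no approximate solution, and no smallness assumption on the background.

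The proof of the positive result in \cite{Av2} expands the solution in the eigenfunctions computed by Seis \cite{Se}. It compares the evolution of each radial mode with a fractional Schr\"odinger flow on the sphere, for which it quotes a dispersive estimate of Dinh \cite{Di}. We use the same expansion and the same comparison flow, and we quote the Strichartz form of Dinh's estimate. In \cite{Av2}, the passage from the sphere to the ball relies on pointwise bounds for Jacobi polynomials and their derivatives in a parameter, on multiplier bounds through Ces\`aro means, and on a $TT^*$ argument on dyadic blocks with two frequency regimes. We replace these by Lemmas~\ref{l:eigen} and~\ref{l:glue}.

The scheme closest to ours is that of Burq--Latocca \cite{BL} for Baouendi--Grushin operators. They estimate one transverse mode at a time on short time intervals, use Sobolev embedding in the transverse variable, and sum over the modes by Cauchy--Schwarz. In their work the last step restricts the exponents. Our main observation is that the eigenfunctions in the present problem gain a factor which exactly pays for this summation.

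Several other tools are borrowed. The gluing of short time intervals is as in Burq--G\'erard--Tzvetkov \cite{BGT}, and Strichartz estimates with values in a transverse Sobolev space are used by Tzvetkov--Visciglia \cite{TV}. Deriving $L^2$ Bernstein inequalities from a second order operator is a known method, see for instance Beberok--Xu \cite{BX}. The multiplier $y\cdot\nabla$ goes back to Rellich and Pohozaev.

\subsection{An outline of the paper}
Section~\ref{s:prelim} contains the energy estimate and the statement of Dinh's theorem. Theorem~\ref{t:counter} is proved in Section~\ref{s:counter}. In Section~\ref{s:ball} we reduce Theorem~\ref{t:main} to an estimate on the unit ball. Section~\ref{s:spec} gives the $L^2$ bounds for the eigenfunctions, and Section~\ref{s:proof} completes the proof.

\section{Preliminaries}\label{s:prelim}

\subsection{Lagrangian coordinates and the energy estimate}
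Let $(r,v)$ be a background as in either theorem. Let $r_0=r(0)$, let $X_t$ be the flow of $v$, and set $J=\det DX_t$ and $G=(DX_t)^{-1}(DX_t)^{-T}$. Along the flow we have $\partial_tJ=J\,\nabla\cdot v$, so \eqref{euler} gives $r(t,X_t)=J^{-\kappa}r_0$. Thus interior particles never reach the boundary, and $X_t:\Omega_0\to\Omega_t$ is a locally bi-Lipschitz homeomorphism with
\begin{equation}\label{flow}
\|DX_t-I\|_{L^\infty}\leq\exp\Big(\int_0^t\|\nabla v\|_{L^\infty}\,dt'\Big)-1.
\end{equation}
After multiplication by $r^\alpha$, equation \eqref{wave} reads
$(D_t+\nabla\cdot v)(r^\alpha D_t\psi)=\kappa\nabla\cdot(r^{\alpha+1}\nabla\psi)$.
For $U(t,y)=\psi(t,X_t(y))$ this becomes
\begin{equation}\label{lagr}
\partial_t\big(r_0^\alpha J^\kappa\partial_tU\big)=\kappa\nabla\cdot\big(r_0^{\alpha+1}G\nabla U\big).
\end{equation}
Let $V=\{f\in L^2(r_0^\alpha):\nabla f\in L^2(r_0^{\alpha+1})\}$. A finite energy solution is a function $U\in L^\infty_tV$, with $\partial_tU\in L^\infty_tL^2(r_0^\alpha)$, which satisfies \eqref{lagr} when tested against elements of $V$.

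The Galerkin approximations to \eqref{lagr} obey
\begin{multline*}
\frac{d}{dt}\int r_0^\alpha\big(J^\kappa|\partial_tU|^2+\kappa r_0\,G\nabla U\cdot\nabla U\big)\,dy\\
=\int r_0^\alpha\big(-\partial_t(J^\kappa)|\partial_tU|^2+\kappa r_0\,(\partial_tG)\nabla U\cdot\nabla U\big)\,dy.
\end{multline*}
Here $J^\kappa$ and $G$ are bounded and uniformly positive, and their time derivatives are $O(\|\nabla v\|_{L^\infty})$. By Gr\"onwall's inequality and weak compactness, all data in $V\times L^2(r_0^\alpha)$ give rise to a finite energy solution with
\begin{equation}\label{energy}
\sup_t\int r_0^\alpha\big(|\partial_tU|^2+r_0|\nabla U|^2\big)\,dy\lesssim\|(\psi_1,\nabla\psi_0)\|_{\cH}^2.
\end{equation}

\subsection{Strichartz estimates on the sphere}
Let $\cD=(-\Delta_{\Sp})^{1/4}$. On spherical harmonics of degree $l$, it acts as multiplication by
\begin{equation}\label{symbol}
(l(l+d-2))^{1/4}=\sqrt l+O(1).
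\end{equation}
Apart from textbook facts, we use only the following result, which holds on any closed Riemannian manifold of dimension $d-1\geq1$.

\begin{theorem}[{Dinh, \cite[Theorem 1.2]{Di}}]\label{t:dinh}
If $(q,p)$ is wave-admissible, $p<\infty$ and $\sigma\geq(d-1)\big(\frac12-\frac1p\big)-\frac1{2q}$, then
\begin{equation}\label{dinh}
\|e^{it\cD}f\|_{L^q([0,1];L^p(\Sp))}\lesssim\|f\|_{H^\sigma(\Sp)}.
\end{equation}
\end{theorem}

The bound \eqref{dinh} extends to admissible pairs with $p=\infty$ if the inequality on $\sigma$ is strict. To see this, apply the theorem to the admissible pair $(q_1,p_1)=\big(\frac q{1-\varepsilon},\frac2\varepsilon\big)$ with $\varepsilon$ small. Then use H\"older's inequality in time and the embedding $W^{d/p_1,p_1}(\Sp)\subset L^\infty(\Sp)$.

\section{The construction of the counterexamples}\label{s:counter}

At distance $h$ from the boundary the sound speed is about $h^{1/2}$. A bump of width $h$ placed there should thus keep its shape for a time of order $h^{1/2}$. The energy estimate is enough to prove this.

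\begin{proof}[Proof of Theorem~\ref{t:counter}]
Fix a real $\zeta\in C_c^\infty(\B)$ such that $\varphi=\Delta\zeta$ has $\|\varphi\|_{L^2}=1$. For small $h>0$, choose $y_0\in\Omega_0$ at distance $3h$ from $\Gamma_0$. Then $r_0\simeq h$ on the ball $B_h=B(y_0,2h)$. Take
\[
\psi_0(y)=\varphi\Big(\frac{y-y_0}{h}\Big),\qquad\psi_1=0,
\]
and let $\psi$ and $U$ be as constructed in Section~\ref{s:prelim}. Each operator $r_0^j\partial^\beta$ in the $\cH^{2m}$ norm costs a factor $h^{j-|\beta|}\leq h^{-m}$. Hence
\begin{equation}\label{data}
\|(0,\nabla\psi_0)\|_{\cH^{2s}}\lesssim h^{-s-1+\frac d2+\frac1{2\kappa}}
\end{equation}
for integer $s$, and by interpolation for all $s\geq0$.

Let $0<\delta\leq\frac12$ and $0\leq t\leq\delta h^{1/2}$. By \eqref{energy} and the case $s=0$ of \eqref{data}, we have $\|\partial_tU\|_{L^2(B_h)}\lesssim h^{\frac{d-1}2}$, and so
\begin{equation}\label{frozen}
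\|U(t)-\psi_0\|_{L^2(B_h)}\lesssim\delta h^{\frac d2}.
\end{equation}
If $h$ is small depending on $\delta$, then \eqref{flow} shows that $X_t-\mathrm{id}$ is $\delta$-Lipschitz on $B_h$. By the contraction principle, $X_t(B_h)$ then contains $B(X_t(y_0),h)$, and hence the support of
\[
\zeta_t(x)=\zeta\Big(\frac{x-X_t(y_0)}{h}\Big).
\]
On $B_h$ we also have $J=1+O(\delta)$ and $X_t(y)-X_t(y_0)=y-y_0+O(\delta h)$, so that $h^2(\Delta\zeta_t)(X_t(y))\,J=\psi_0(y)+O(\delta)$. Changing variables and using \eqref{frozen}, we get
\[
h^2\int_{\Omega_t}\psi(t)\,\Delta\zeta_t\,dx=\int_{B_h}U(t)\big(\psi_0+O(\delta)\big)\,dy=h^d\big(1+O(\delta)\big).
\]
Fix $\delta$ so that the right side is at least $h^d/2$. By H\"older's inequality, the left side is $\lesssim h^{2+d-\frac dp}\|\Delta\psi(t)\|_{L^p}$. Taking the $L^q$ norm over $0\leq t\leq\delta h^{1/2}$ and comparing with \eqref{data} gives
\[
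\|\nabla^2\psi\|_{L^qL^p}\gtrsim h^{-2+\frac dp+\frac1{2q}}\gtrsim h^{s-s_{q,p}}\|(0,\nabla\psi_0)\|_{\cH^{2s}}.
\]
It remains to take $h=2^{-2j}h_0$, with $h_0$ small and fixed, and to normalize the data.
\end{proof}

\section{The spherical background}\label{s:ball}

Let $R=1-|y|^2$. For $b>-1$ we set
\[
\cL_b=-R^{-b}\,\nabla\cdot R^{b+1}\nabla=-R\Delta+2(b+1)\,y\cdot\nabla.
\]
For the solution \eqref{affine} we have $X_t(y)=a(t)y$ and $r_0=cR$, so \eqref{lagr} reads
\[
\partial_t(a^{d\kappa}\partial_tU)+c\kappa a^{-2}\cL_\alpha U=0.
\]
Define a new time $\tau\in[0,T]$ by $\tau(0)=0$ and $\dot\tau=\sqrt{c\kappa}\,a^{-1-\frac{d\kappa}2}$. Then
\begin{equation}\label{ball}
\partial_\tau^2U+Q(\tau)\partial_\tau U+\cL_\alpha U=0,\qquad(U,\partial_\tau U)(0)=(f,g):=\big(\psi_0,(c\kappa)^{-\frac12}\psi_1\big),
\end{equation}
where $Q=\partial_\tau\log(a^{d\kappa}\dot\tau)$ is real and bounded. We have $\nabla_x^2\psi=a^{-2}\nabla_y^2U$, and $a\simeq\dot\tau\simeq1$ on $[0,T_0]$. Theorem~\ref{t:main} is therefore equivalent to
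\begin{equation}\label{goal}
\|\nabla^2U\|_{L^q([0,T];L^p(\B))}\lesssim\|(g,\nabla f)\|_{\cH^{2s}}.
\end{equation}

\section{Spectral bounds for the acoustic operator}\label{s:spec}

Let $\langle\cdot,\cdot\rangle_b$ and $\|\cdot\|_b$ denote the inner product and norm of $L^2(\B,R^b\,dy)$; thus $\|\cdot\|_0$ is the unweighted $L^2$ norm. For $F,P\in C^\infty(\overline\B)$, integration by parts gives
\begin{equation}\label{form}
\langle F,\cL_bP\rangle_b=\langle\nabla F,\nabla P\rangle_{b+1}.
\end{equation}
We shall use the standard fact that functions smooth on $\overline\B$ are dense in $V$ and in $\cH^{2m}$. (For $V$ and for $m\geq1$, Hardy's inequality removes any negative powers of $R$ from the norm, after which one dilates and mollifies.) In particular, when $b=\alpha$, \eqref{form} holds for all $F\in V$.

\subsection{The eigenspaces}
The spectrum is known from \cite{Se}, and the little that we need can be checked directly. The space of polynomials is the direct sum, over $n,l\geq0$, of the spaces of products $|y|^{2n}H$, where $H$ is harmonic and homogeneous of degree $l$. For such a product,
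\begin{equation}\label{triang}
\begin{aligned}
\Delta(|y|^{2n}H)&=2n(2n+2l+d-2)\,|y|^{2n-2}H,\\
\cL_b(|y|^{2n}H)&=\lambda_{n,l}^{(b)}\,|y|^{2n}H-\Delta(|y|^{2n}H),
\end{aligned}
\end{equation}
where
\begin{equation}\label{eigenvalues}
\lambda^{(b)}_{n,l}=(4n+2b+2)\,l+4n\Big(n+b+\frac d2\Big)\simeq_b(n+1)(2n+l).
\end{equation}
We write $\lambda_{n,l}=\lambda_{n,l}^{(\alpha)}$.

Let $\cF_{n,l}$ be the span of the products $|y|^{2m}H$ with $m\leq n$ and $\deg H=l$, and let $\cF_{-1,l}=\{0\}$. Let $\cY_{n,l}$ be the orthogonal complement of $\cF_{n-1,l}$ in $\cF_{n,l}$ with respect to $\langle\cdot,\cdot\rangle_\alpha$. The symmetric operator $\cL_\alpha-\lambda_{n,l}$ maps $\cF_{n,l}$ into $\cF_{n-1,l}$, so it vanishes on $\cY_{n,l}$. Spherical harmonics of different degrees are orthogonal and polynomials are dense. Hence $L^2(R^\alpha)$ is the orthogonal sum of the spaces $\cY_{n,l}$. We denote the components of a function $f$ by $f_{n,l}$.

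The space $\cY_{0,0}$ consists of the constants, which do not affect the left side of \eqref{goal}. \emph{From now on the index $(0,0)$ is omitted.} For the other indices,
\begin{equation}\label{lower}
\lambda_{n,l}\gtrsim(n+1)(l+1).
\end{equation}

We also note that a derivative changes the angular degree by at most one. Indeed, $\partial_jH$ is harmonic, and so is $y_jH-(2l+d-2)^{-1}|y|^2\partial_jH$, where the last term is absent if $l=0$. Consequently,
\begin{equation}\label{degrees}
\text{if $F\in\cY_{n,l}$, then $\nabla^2F$ contains only angular degrees $l'$ with $|l'-l|\leq2$.}
\end{equation}

\subsection{The eigenfunction estimate}
The factor $(n+1)^{-1/2}$ in the next lemma is what will allow us to sum over $n$ by the triangle inequality.

\begin{lemma}\label{l:eigen}
If $F\in\cY_{n,l}$ and $\lambda=\lambda_{n,l}$, then
\[
\|\nabla^2F\|_0+\lambda^{-1}\|\nabla^3F\|_0\lesssim(n+1)^{-\frac12}\lambda^{2+\frac\alpha2}\|F\|_\alpha.
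\]
\end{lemma}

\begin{proof}
Let $K=2n+l$, so that $\lambda\simeq(n+1)K$. For a polynomial $P$ and $b>-1$, the integral of $\nabla\cdot(yR^{b+1}|P|^2)$ over $\B$ vanishes. Since $|y|^2=1-R$, this says that
\begin{equation}\label{poho}
(b+1)\|P\|_b^2=\Big(b+1+\frac d2\Big)\|P\|_{b+1}^2+\re\langle y\cdot\nabla P,P\rangle_{b+1}.
\end{equation}

\emph{Step 1: the gain.} The polynomial $y\cdot\nabla F-KF$ lies in $\cF_{n-1,l}$, so it is orthogonal to $F$. By \eqref{form}, we have $\|\nabla F\|_{\alpha+1}^2=\lambda\|F\|_\alpha^2$ and
\[
\langle(y\cdot\nabla)\nabla F,\nabla F\rangle_{\alpha+1}=\langle\nabla(y\cdot\nabla F-F),\nabla F\rangle_{\alpha+1}=(K-1)\lambda\|F\|_\alpha^2.
\]
Applying \eqref{poho} with $b=\alpha$ to the components of $\nabla F$, we obtain
\begin{equation}\label{gain}
(\alpha+1)\|\nabla F\|_\alpha^2=\Big(K+\alpha+\frac d2\Big)\lambda\|F\|_\alpha^2\lesssim\frac{\lambda^2}{n+1}\|F\|_\alpha^2.
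\end{equation}

\emph{Step 2: Bernstein inequalities.} Let $\cP$ be the space of polynomials of degree at most $K$ which are annihilated by $\Delta^{n+1}$. It contains $F$ and is closed under differentiation. By \eqref{triang}, it is spanned by the products $|y|^{2m}H$ with $m\leq n$ and $2m+\deg H\leq K$. So each $\cL_b$ acts on $\cP$ by a triangular matrix, whose diagonal entries are $O_b(\lambda)$ by \eqref{eigenvalues}. As $\cL_b$ is symmetric for $\langle\cdot,\cdot\rangle_b$, \eqref{form} gives
\begin{equation}\label{bern1}
\|\nabla P\|_{b+1}\lesssim_b\lambda^{\frac12}\|P\|_b,\qquad P\in\cP,\quad b>-1.
\end{equation}
By Cauchy--Schwarz, the right side of \eqref{poho} is $\lesssim_b(\|P\|_{b+1}+\|\nabla P\|_{b+2})\|P\|_b$. Together with \eqref{bern1}, this yields
\begin{equation}\label{bern2}
\|P\|_b\lesssim_b\lambda^{\frac12}\|P\|_{b+1},\qquad P\in\cP,\quad b>-1.
\end{equation}
Now let $b>0$ and $m=\lceil b\rceil$, so that $-1<b-m\leq0$. H\"older's inequality and $m$ applications of \eqref{bern2} give
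\begin{equation}\label{bern3}
\|P\|_0\leq\|P\|_{b-m}^{\frac bm}\|P\|_b^{1-\frac bm}\lesssim_b\lambda^{\frac b2}\|P\|_b,\qquad P\in\cP.
\end{equation}
From \eqref{bern3} and \eqref{bern1} we deduce that
\[
\|\nabla^2F\|_0\lesssim\lambda^{\frac{\alpha+1}2}\|\nabla^2F\|_{\alpha+1}\lesssim\lambda^{1+\frac\alpha2}\|\nabla F\|_\alpha,\qquad
\|\nabla^3F\|_0\lesssim\lambda^{\frac12}\|\nabla^3F\|_1\lesssim\lambda\|\nabla^2F\|_0.
\]
The lemma now follows from \eqref{gain}.
\end{proof}

\subsection{The norm of the data}

\begin{lemma}\label{l:norm}
For $s\geq0$, $f\in V$ and $g\in L^2(R^\alpha)$,
\[
\sum_{n,l}\lambda_{n,l}^{2s}\big(\lambda_{n,l}\|f_{n,l}\|_\alpha^2+\|g_{n,l}\|_\alpha^2\big)\lesssim\|(g,\nabla f)\|_{\cH^{2s}}^2.
\]
\end{lemma}

\begin{proof}
Let $(\Phi_\nu)$ be the union of orthonormal bases of the spaces $\cY_{n,l}$, with eigenvalues $\lambda_\nu$. By \eqref{form}, the fields $\Psi_\nu=\lambda_\nu^{-1/2}\nabla\Phi_\nu$ are orthonormal in $L^2(R^{\alpha+1})$. They satisfy $\cM\Psi_\nu=\lambda_\nu\Psi_\nu$, where
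\[
\cM w=-\nabla\big(R^{-\alpha}\nabla\cdot(R^{\alpha+1}w)\big)=\nabla\big(-R\,\nabla\cdot w+2(\alpha+1)\,y\cdot w\big)
\]
is symmetric for $\langle\cdot,\cdot\rangle_{\alpha+1}$ on smooth fields. The second order terms of $\cL_\alpha$ and $\cM$ carry a factor $R$. By induction, $\cL_\alpha^m$ and $\cM^m$ are therefore combinations, with polynomial coefficients, of the operators $R^j\partial^\beta$ with $0\leq j\leq m$ and $|\beta|\leq m+j$. For smooth $(g,w)$, Bessel's inequality gives
\[
\sum_\nu\lambda_\nu^{2m}\big(|\langle g,\Phi_\nu\rangle_\alpha|^2+|\langle w,\Psi_\nu\rangle_{\alpha+1}|^2\big)
\leq\|\cL_\alpha^mg\|_\alpha^2+\|\cM^mw\|_{\alpha+1}^2\lesssim\|(g,w)\|_{\cH^{2m}}^2.
\]
The resulting bound for the sum extends to $\cH^{2m}$ by density, and to real $m\geq0$ by interpolation. Finally, $\langle\nabla f,\Psi_\nu\rangle_{\alpha+1}=\lambda_\nu^{1/2}\langle f,\Phi_\nu\rangle_\alpha$ by \eqref{form}.
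\end{proof}

\section{The proof of the Strichartz estimates}\label{s:proof}

Let $q,p,s$ be as in Theorem~\ref{t:main}, and set
\[
\theta=\frac12-\frac1p+\frac{s-s_{q,p}}d,\qquad\sigma=(d-1)\theta-\frac1{2q}.
\]
The hypotheses imply that $\theta>0$ and $\theta\geq\frac12-\frac1p$, and the latter inequality is strict if $p=\infty$. Lowering $s$ if necessary, we may assume that $\theta<1$. Admissibility gives $\frac1q\leq\frac{(d-1)\theta}2<(d-1)\theta$. Thus
\begin{equation}\label{numerology}
\sigma>\frac1{2q},\qquad\sigma+\theta+2+\frac\alpha2=s+\frac12.
\end{equation}

On the annulus $\A=\{\frac12<|y|<1\}$ we use polar coordinates, and we let $\cD$ act in the angular variable. Our working space is the Hilbert space
\[
\cX=H^\sigma\big(\Sp;H^\theta(\tfrac12,1)\big),
\]
in which distinct angular degrees are orthogonal.

\begin{lemma}\label{l:glue}
Let $N\geq1$ and $\mu\simeq N^{1/2}$. Every smooth function $W$ on $[0,T]\times\overline\A$ satisfies
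\[
\|W\|_{L^q([0,T];L^p(\A))}\lesssim N^{\frac1{2q}}\sup_{0\leq\tau\leq T}\Big(\|W\|_{\cX}+N^{-1}\|(\partial_\tau-i\mu\cD)W\|_{\cX}\Big).
\]
\end{lemma}

\begin{proof}
The estimate \eqref{dinh} holds for our $q,p,\sigma$. It remains true for functions with values in $H^\theta(\frac12,1)$: expand in an orthonormal basis of this space and use Minkowski's inequality, which applies because $p,q\geq2$. Since $H^\theta(\frac12,1)\subset L^p(\frac12,1)$, rescaling time gives
\[
\|e^{i\mu\tau\cD}W_0\|_{L^q([0,\mu^{-1}];L^p(\A))}\lesssim\mu^{-\frac1q}\|W_0\|_{\cX}.
\]
Divide $[0,T]$ into $O(N)$ intervals of length at most $\min(N^{-1},\mu^{-1})$. On each of them, Duhamel's formula bounds the $L^qL^p$ norm of $W$ by $C\mu^{-1/q}$ times the supremum in the statement. Adding the intervals costs a factor $N^{1/q}$, and $N^{1/q}\mu^{-1/q}\simeq N^{1/(2q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
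Set
\[
e_{n,l}^2=\|f_{n,l}\|_\alpha^2+\lambda_{n,l}^{-1}\|g_{n,l}\|_\alpha^2,\qquad\cE_n^2=\sum_l\lambda_{n,l}^{2s+1}e_{n,l}^2.
\]
By Lemma~\ref{l:norm}, the bound \eqref{goal} will follow from
\begin{equation}\label{goal2}
\|\nabla^2U\|_{L^q([0,T];L^p(\B))}\lesssim\Big(\sum_n\cE_n^2\Big)^{\frac12}.
\end{equation}
Testing \eqref{ball} against eigenfunctions shows that $(\partial_\tau^2+Q\partial_\tau+\lambda_{n,l})U_{n,l}=0$. We may assume that $U$ is real. We may also assume that it is a finite sum of components $U_{n,l}$, because \eqref{goal2} for finite sums implies that the series $\sum\nabla^2U_{n,l}$ converges in $L^qL^p$.

\emph{Step 1: half waves.} Let $Z_{n,l}=U_{n,l}-i\lambda_{n,l}^{-1/2}\partial_\tau U_{n,l}$. This function takes values in $\cY_{n,l}$, and
\begin{equation}\label{half}
U_{n,l}=\re Z_{n,l},\qquad\partial_\tau Z_{n,l}=i\lambda_{n,l}^{\frac12}Z_{n,l}-iQ\im Z_{n,l}.
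\end{equation}
Since $Q$ is bounded, Gr\"onwall's inequality gives
\begin{equation}\label{Zbound}
\|Z_{n,l}(\tau)\|_\alpha\lesssim e_{n,l},\qquad0\leq\tau\leq T.
\end{equation}

\emph{Step 2: the inner ball.} The operator $\cL_\alpha$ is elliptic inside $\B$. For a finite sum $F=\sum F_{n,l}$, interior regularity therefore gives
\[
\|F\|_{H^{2m}(\frac12\B)}^2\lesssim\sum_{n,l}\lambda_{n,l}^{2m}\|F_{n,l}\|_\alpha^2
\]
for integer $m\geq0$, and by interpolation for real $m\geq0$. Take $F=U(\tau)$ and $2m=2s+1$. Since $2s-1>2d\theta-\frac1q\geq d\big(\frac12-\frac1p\big)$, Sobolev embedding and \eqref{Zbound} bound $\sup_\tau\|\nabla^2U\|_{L^p(\frac12\B)}$ by the right side of \eqref{goal2}.

\emph{Step 3: one radial mode on the annulus.} Fix $n$, and let $N=n+1$ and $\mu=(4n+2\alpha+2)^{1/2}\simeq N^{1/2}$. Let $F\in\cY_{n,l}$. By \eqref{degrees}, interpolation in the radial variable and Lemma~\ref{l:eigen},
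\begin{align*}
\|\nabla^2F\|_{\cX}&\lesssim(l+1)^\sigma\|\nabla^2F\|_0^{1-\theta}\big(\|\nabla^2F\|_0+\|\nabla^3F\|_0\big)^\theta\\
&\lesssim(l+1)^\sigma N^{-\frac12}\lambda_{n,l}^{\theta+2+\frac\alpha2}\|F\|_\alpha.
\end{align*}
In view of \eqref{lower} and \eqref{numerology}, this gives
\begin{equation}\label{X1}
\|\nabla^2F\|_{\cX}\lesssim N^{-\frac12-\sigma}\lambda_{n,l}^{s+\frac12}\|F\|_\alpha.
\end{equation}
Next, \eqref{eigenvalues} says that $\lambda_{n,l}=\mu^2l+O(N^2)$, whence $\lambda_{n,l}^{1/2}=\mu\sqrt l+O(N)$ uniformly in $l$. By \eqref{symbol} and \eqref{degrees}, it follows that
\begin{equation}\label{X2}
\big\|\big(\lambda_{n,l}^{\frac12}-\mu\cD\big)\nabla^2F\big\|_{\cX}\lesssim N\|\nabla^2F\|_{\cX}.
\end{equation}
Now consider $W_n=\sum_l\nabla^2Z_{n,l}$. By \eqref{half},
\[
(\partial_\tau-i\mu\cD)W_n=i\sum_l\Big(\big(\lambda_{n,l}^{\frac12}-\mu\cD\big)\nabla^2Z_{n,l}-Q\,\nabla^2\im Z_{n,l}\Big).
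\]
In both of these sums, each angular degree occurs for at most five values of $l$, by \eqref{degrees}. The terms are thus almost orthogonal in $\cX$, and \eqref{Zbound}, \eqref{X1} and \eqref{X2} give
\[
\|W_n\|_{\cX}+N^{-1}\|(\partial_\tau-i\mu\cD)W_n\|_{\cX}\lesssim N^{-\frac12-\sigma}\cE_n,\qquad0\leq\tau\leq T.
\]

\emph{Step 4: summation.} We have $\nabla^2U=\re\sum_nW_n$. We apply Lemma~\ref{l:glue} to the entries of each $W_n$, and then the Cauchy--Schwarz inequality. Since $\sigma>\frac1{2q}$, we obtain
\[
\|\nabla^2U\|_{L^q([0,T];L^p(\A))}\lesssim\sum_n(n+1)^{-\frac12-\left(\sigma-\frac1{2q}\right)}\cE_n\lesssim\Big(\sum_n\cE_n^2\Big)^{\frac12}.
\]
Together with Step 2, this proves \eqref{goal2}.
\end{proof}

\end{document}
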